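\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ddim}{\mathbf{dim}}

\theoremstyle{definition}
\newtheorem{mydef}{Definition}[section]
\newtheorem{myeg}[mydef]{Example}
\newtheorem{question}[mydef]{Question}
\newtheorem{rmk}[mydef]{Remark}
\newtheorem{construction}[mydef]{Construction}
\theoremstyle{plain}
\newtheorem*{nothma}{Theorem A}
\newtheorem*{nothmb}{Theorem B}
\newtheorem*{nothmc}{Theorem C}
\newtheorem*{nothmd}{Theorem D}
\newtheorem{mythm}[mydef]{Theorem}
\newtheorem{lem}[mydef]{Lemma}
\newtheorem{pro}[mydef]{Proposition}
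\newtheorem{cor}[mydef]{Corollary}

\begin{document}

\title[Integral representations and Kac polynomials]{Integral representations of quivers, $\FF_1$-representations, and Kac polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A representation of a quiver by integer matrices is absolutely indecomposable if it is indecomposable over every field. In this paper, we determine how many such representations can be pairwise non-isomorphic over every field. To be precise, we prove that every maximal family of dimension vector $d$ has exactly $A_Q(d,2)$ members, where $A_Q(d,q)$ is the Kac polynomial. This holds for all quivers and all non-isotropic roots, except possibly for non-Schur roots which are twice a root of Tits form $-1$. The absolutely indecomposable $\FF_1$-representations are part of such a family. The main step has no exceptions: every indecomposable representation over $\FF_p$ is the reduction of a lattice in an indecomposable representation over $\QQ_p$. We prove this by computing the twisted cocenter of the Hall algebra and relating it to equivariant distributions on the $p$-adic representation space.
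\end{abstract}

\maketitle

\section{Introduction}

An object ``defined over the field with one element'' should exist over all fields at once, and should look the same over each of them. This idea goes back to J.~Tits \cite{Tits}, and was turned into a research program by C.~Soul\'e \cite{Soule}. It comes with a counting principle: when the objects over $\FF_q$ are counted by a polynomial in $q$, that polynomial should also count the objects which exist over all fields.

Quivers provide a natural test. For a quiver $Q$ and a dimension vector $d$, V.~Kac \cite{Kac80,Kac83} proved that the absolutely indecomposable $\FF_q$-representations are counted by a polynomial $A_Q(d,q)$, which is nonzero exactly when $d$ is a root. T.~Hausel, E.~Letellier and F.~Rodriguez-Villegas \cite{HLRV} proved that its coefficients are nonnegative. Neither proof produces representations which are independent of the field.

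Such representations have been sought in several forms. W.~Crawley-Boevey \cite{CB96} constructed them over $\ZZ$ for real Schur roots. C.~M.~Ringel \cite{Ringel} showed that exceptional representations are tree modules, and asked whether every root has an indecomposable tree module; T.~Weist \cite{Weist} treated imaginary Schur roots. R.~Kinser \cite{Kinser}, and later H.~Franzen and Weist \cite{FW}, compared the number of tree modules with $A_Q(d,1)$, which is expected to be a lower bound. M.~Szczesny \cite{Szczesny} introduced $\FF_1$-representations, in which the arrows act by partial permutation matrices. Their scalar extensions were studied by J.~Jun and A.~Sistko \cite{JS}, and M.~Kleinau \cite{Kleinau} characterized the absolutely indecomposable ones. Jun and Sistko observed that the number $A_Q(d)$ of these has no apparent relation to $A_Q(d,1)$. They asked whether some larger category, with base change to every field, has exactly $A_Q(d,1)$ absolutely indecomposable objects \cite[end of Section 6]{JS}.

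All of the representations above are given by integer matrices. This is also the condition under which O.~Lorscheid \cite{Lorscheid} constructs $\FF_1$-models of quiver Grassmannians. We call such a representation $M$ \emph{integral}, and say that it is \emph{absolutely indecomposable} if $M_k=k\otimes_\ZZ M$ is indecomposable for every field $k$. A family of integral representations is \emph{disjoint} if no two of its members become isomorphic over any field.

\begin{question}\label{q: main}
\begin{enumerate}
\item How large can a disjoint family of absolutely indecomposable integral representations of dimension vector $d$ be?
\item Which representations over finite fields are reductions of absolutely indecomposable integral representations?
\end{enumerate}
\end{question}

We call a root $d$ \emph{admissible} if $\langle d,d\rangle\neq 0$, and $d$ is not a non-Schur root of the form $2d_0$ with $\langle d_0,d_0\rangle=-1$. Admissible roots need not be Schur or indivisible, and $Q$ may have loops and oriented cycles. Our main result is the following.

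\begin{nothma}[Theorem \ref{t: count}]
Let $d$ be an admissible root of $Q$. Then every maximal disjoint family of absolutely indecomposable integral representations of dimension vector $d$ has exactly $A_Q(d,2)$ members.
\end{nothma}

In particular, the lower bound $A_Q(d,1)$ expected for tree modules holds for integral representations. The upper bound $A_Q(d,2)$ is obvious from reduction modulo $2$, so the theorem says that there is no other obstruction. It is a consequence of the following answer to Question \ref{q: main}(2).

\begin{nothmb}[Theorem \ref{t: approximation}]
Let $d$ be an admissible imaginary root, and let $S$ be a finite set of primes. For each $p\in S$, let $N_p$ be an absolutely indecomposable $\FF_p$-representation of dimension vector $d$. Then there is an absolutely indecomposable integral representation $M$ with $M_{\FF_p}\cong N_p$ for all $p\in S$.
\end{nothmb}

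The main difficulty is local. When $d$ is not a Schur root, a general lift of $N_p$ to $\ZZ_p$ decomposes over $\overline{\QQ}_p$. The indecomposables form a constructible set with singular closure, to which Hensel's lemma does not apply. For indivisible $d$ and large $p$ one can use smooth quiver varieties as in \cite{CBVdB}, but Theorem A needs the prime $2$. We prove the following for all primes and all dimension vectors.

\begin{nothmc}[Theorem \ref{t: lifting}, Corollary \ref{c: absolute}]
Every indecomposable $\FF_p$-representation of $Q$ is the reduction of a $\ZZ_p$-representation $M$ such that $M_{\QQ_p}$ is indecomposable. If the dimension vector is indivisible, or is a root of negative Tits form, then $M_{\QQ_p}$ can be chosen absolutely indecomposable.
\end{nothmc}

The proof uses the Hall algebra of $Q$ over $\FF_p$. In Section \ref{s: Hall} we show that the indecomposables form a basis of the Hall algebra modulo generic twisted commutators. We then define an operator which counts the stable sublattices of a random $p$-adic lift, and show that its inverse takes values in twisted commutators. Hence this operator has a pole on each indecomposable. In Section \ref{s: lifting} we identify the residue with an equivariant distribution, which can only be nonzero if an indecomposable lift exists. Section \ref{s: global} passes from $\ZZ_p$ to $\ZZ$ by a sieve.

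Finally, in Section \ref{s: F1} we return to $\FF_1$-representations. The value of the Kac polynomial which governs them is $q=2$.

\begin{nothmd}[Proposition \ref{p: F1}, Corollaries \ref{c: F1} and \ref{c: category}]
The absolutely indecomposable $\FF_1$-representations form a disjoint family. Hence $A_Q(d)\le A_Q(d,2)$, with equality for thin $d$, and for admissible $d$ they are part of a disjoint family of size $A_Q(d,2)$. If absolute indecomposability is defined by base change, the category asked for in \cite{JS} does not exist when the underlying graph of $Q$ has a cycle.
\end{nothmd}

We do not settle Ringel's question, since the representations we produce need not be tree modules. We also leave Theorem A open for the two kinds of roots which are not admissible; see Remark \ref{r: exceptions}.

\section{Preliminaries}

\subsection{Representations and roots}
Let $Q=(Q_0,Q_1,s,t)$ be a finite quiver. We write
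\[
\langle d,e\rangle=\sum_{i\in Q_0}d_ie_i-\sum_{\alpha\in Q_1}d_{s(\alpha)}e_{t(\alpha)},\qquad \nu(d)=1-\langle d,d\rangle .
\]
Let $V_d$ be the affine space of matrix representations of dimension vector $d$, with the action of $G_d=\prod_i\mathrm{GL}_{d_i}$. The orbit of $x$ has codimension $\dim\Ext^1(x,x)=\dim\End(x)-\langle d,d\rangle$. A module is a \emph{brick} if its endomorphisms are scalars, and $d$ is a \emph{Schur root} if $V_d$ contains a brick. All roots are positive.

We use the following results of Kac \cite{Kac80,Kac83}. Over an algebraically closed field, the indecomposables for a root $d$ depend on $\nu(d)$ parameters. A real root is indivisible and has $A_Q(d,q)=1$. A root with $\langle d,d\rangle<0$ is carried to a Schur root by reflections at loop-free vertices. By \cite{HLRV}, for a root $d$ and primes $p\le p'$ we have
\begin{equation}\label{e: monotone}
1\le A_Q(d,p)\le A_Q(d,p').
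\end{equation}
We also use the standard fact that a non-split exact sequence $0\to B\to E\to A\to0$ of finite-dimensional modules satisfies
\begin{equation}\label{e: end}
\dim\End(E)<\dim\End(A\oplus B).
\end{equation}

\subsection{Deformed preprojective algebras}\label{ss: connections}
Let $\lambda\in\ZZ^{Q_0}$ satisfy $\lambda\cdot d=0$. A \emph{connection} on $x\in V_d$ is a representation $x^*$ of the opposite quiver on the same spaces with $\sum_\alpha[x_\alpha,x^*_\alpha]=\lambda$. The pairs $(x,x^*)$ are the modules over the deformed preprojective algebra $\Pi^\lambda$. They form a scheme $Y_{d,\lambda}$, which is smooth at every brick. We call $\lambda$ \emph{generic} if $\lambda\cdot e\neq0$ whenever $0<e<d$ and $e$ is not proportional to $d$. We need the following results.
\begin{enumerate}
\item[(C1)] \cite[Section 3]{CB01} Over an algebraically closed field, $x$ has a connection if and only if $\lambda\cdot\ddim x'=0$ for every direct summand $x'$ of $x$. The connections then form an affine space under $\Ext^1(x,x)^*$.
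\item[(C2)] \cite[Theorem 1.2]{CB01} Let $d$ be a root such that $\nu(d)>\sum_j\nu(d_j)$ for every decomposition of $d$ into two or more roots $d_j$ with $\lambda\cdot d_j=0$. Then, in characteristic zero, $Y_{d,\lambda}$ is geometrically irreducible of dimension $\dim V_d+\nu(d)$.
\item[(C3)] \cite[Theorem 5.1]{CBH} If $i$ is loop-free and $\lambda_i$ is invertible, there is an equivalence from $\Pi^\lambda$-modules to $\Pi^{\lambda'}$-modules which acts on dimension vectors by the reflection $\sigma_i$. Here $\lambda'\cdot \sigma_i(e)=\lambda\cdot e$.
\end{enumerate}
The functor in (C3) exhibits the space at $i$ as a direct summand of the sum of its neighbors, and replaces it by the complementary summand. It is therefore defined over $\ZZ[1/\lambda_i]$ and commutes with base change. In particular, it preserves the codimension of an invariant constructible subset of the brick locus.

\subsection{Hall algebras}
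Fix a prime $p$. Let $H_d$ be the space of $\CC$-valued functions on isomorphism classes of $\FF_p$-representations of dimension vector $d$, and let $H=\bigoplus_dH_d$. We write $|f|=d$ for $f\in H_d$, and $1_N$ for the characteristic function of $N$. Define
\[
(fg)(E)=\sum_{B\le E}f(E/B)g(B),\qquad
\Delta f(A,B)=\frac1{|\Ext^1(A,B)|}\sum_{\xi\in\Ext^1(A,B)}f(E_\xi),
\]
where $E_\xi$ is the middle term of $\xi$. We write $\Delta f=\sum f_1\otimes f_2$ with homogeneous factors. In this normalization, Green's formula \cite{Green} reads
\begin{equation}\label{e: Green}
\Delta(fg)=\sum p^{\langle|g_1|,|f_2|\rangle}f_1g_1\otimes f_2g_2 .
\end{equation}
The product and $\Delta$ are adjoint for the inner product $\sum_Nf(N)\overline{g(N)}/|\Aut N|$, up to a positive factor in each bidegree. So an element orthogonal to all products of elements of positive degree is \emph{primitive}, meaning that $\Delta y=y\otimes1+1\otimes y$. It follows, as in \cite{SVdB}, that $H$ is generated by homogeneous primitive elements.

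\section{Twisted commutators and lattices}\label{s: Hall}

\subsection{The twisted cocenter}
Fix $d\ne0$. For $\mathbf t\in(\CC^\times)^{Q_0}$, write $\mathbf t^e=\prod_it_i^{e_i}$. Let $C_{\mathbf t}\subseteq H_d$ be the span of the \emph{twisted commutators} $fg-\mathbf t^{|g|}gf$ with $|f|+|g|=d$.

The group $\ZZ^{Q_0}/\ZZ d$ has cyclic torsion, so it embeds in the unit circle. We may therefore fix $\boldsymbol\tau\in(\CC^\times)^{Q_0}$ such that
\begin{equation}\label{e: tau}
|\tau_i|=1\text{ for all }i,\qquad \boldsymbol\tau^d=1,\qquad \boldsymbol\tau^e\neq1\text{ for }0<e<d .
\end{equation}
Note that this is possible even when $d$ is divisible.

\begin{pro}\label{p: cocenter}
The classes of $1_N$, with $N$ indecomposable, form a basis of $H_d/C_{\boldsymbol\tau}$.
\end{pro}

\begin{proof}
We use a twisted form of Connes' cyclic complex. Let $H_+=\bigoplus_{e\ne0}H_e$. On the degree $d$ part of $H_+^{\otimes(n+1)}$, define
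\[
c(f_0\otimes\dots\otimes f_n)=\boldsymbol\tau^{|f_n|}f_n\otimes f_0\otimes\dots\otimes f_{n-1}.
\]
Since $\boldsymbol\tau^d=1$, we have $c^{n+1}=1$. For $j<n$ let $\partial_j$ multiply $f_j$ and $f_{j+1}$, and let $\partial_n=\partial_0c$. These maps satisfy the usual cyclic identities. Hence the cokernels $K_n$ of $1-(-1)^nc$ form a complex under $\sum_j(-1)^j\partial_j$, and its homology in degree zero is $H_d/C_{\boldsymbol\tau}$.

Filter $K$ by assigning to $1_{A_0}\otimes\dots\otimes1_{A_n}$ the number $\dim\End(A_0\oplus\dots\oplus A_n)$. By \eqref{e: end}, this is a filtration by subcomplexes, and in the associated graded complex only split extensions contribute to products. That complex is therefore a direct sum of complexes $K(N)$, indexed by the isomorphism class $N$ of $A_0\oplus\dots\oplus A_n$. If $N$ is indecomposable, then $K(N)$ is a single line in degree zero. So it suffices to show that $K(N)$ is acyclic when $N=N_1\oplus\dots\oplus N_r$, with $N_j$ indecomposable and $r\ge2$.

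With only split extensions counted, $H$ is a skew polynomial ring on the indecomposables. Indeed, an ordered monomial is a positive multiple of the characteristic function of the direct sum, and for non-isomorphic indecomposables we have $1_A1_B=|\Hom(B,A)|\,1_{A\oplus B}$. Take distinct variables $v_1,\dots,v_r$ which commute up to the same powers of $p$ as $1_{N_1},\dots,1_{N_r}$. Let $\widetilde K$ be the complex built as above from tensors in which each $v_j$ occurs once. Then $K(N)$ is the complex of coinvariants of $\widetilde K$ under the finite group permuting isomorphic summands, so it is enough to treat $\widetilde K$.

Up to scalars, $\widetilde K_n$ has a basis indexed by the partitions of $\{1,\dots,r\}$ into $n+1$ cyclically ordered blocks. Each face map merges two adjacent blocks, with a nonzero coefficient. These partitions index the $n$-simplices of the torus $(S^1)^r/S^1$, stratified by the cyclic order of the coordinates (the Steinberg torus, see \cite{DPS}). By the cyclic identities, the coefficients define a local system of rank one, and $\widetilde K$ is its cellular chain complex. The edge $v_2\cdots v_r\otimes v_1$ is a loop, with boundary
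\[
(1-p^k\boldsymbol\tau^{\ddim N_1})\,v_2\cdots v_rv_1
\]
for some $k\in\ZZ$. This is nonzero by \eqref{e: tau}. So the local system is nontrivial, and a nontrivial local system of rank one on a torus has no homology.
\end{proof}

\subsection{The zeta operator}

\begin{construction}\label{con: zeta}
Let $N\in V_d(\FF_p)$, and let $x\in V_d(\ZZ_p)$ be a random lift of $N$ with respect to Haar measure. It acts on the standard $Q_0$-graded lattice $L$. For a graded sublattice $L'$ of finite index, let $[L:L']\in\mathbb N^{Q_0}$ be the vector of lengths of $L/L'$. If $L'$ is $x$-stable, then $L'/pL'$ is an $\FF_p$-representation. For $f\in H_d$, define
\[
(Z_{\mathbf t}f)(N)=\mathbb E\Big[\sum_{L'\subseteq L\ x\text{-stable}}\mathbf t^{[L:L']}f(L'/pL')\Big].
\]
This is a formal power series in $\mathbf t$ with coefficients in $\End(H_d)$. Its constant term is the identity, so it is invertible. To treat all degrees together, we introduce variables $\mathbf s$ and let $Z$ be the $\CC[[\mathbf s]]$-linear operator which acts on $H_d$ as $Z_{\mathbf t}$, where
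\[
\mathbf t^e=\mathbf s^ep^{-\langle d,e\rangle}.
\]
\end{construction}

\begin{lem}\label{l: recursion}
For homogeneous $f$, we have $Z(f)=\sum\mathbf s^{|f_2|}p^{-\langle|f|,|f_2|\rangle}Z(f_2)f_1$.
\end{lem}

\begin{proof}
The image $B$ of a stable lattice $L'$ in $N=L/pL$ is a subrepresentation. Fix $B$, let $A=N/B$, and let $b$ and $a$ be their dimension vectors. Choose a decomposition $L=L_B\oplus L_A$ in which $L_B$ lifts $B$.

A sublattice $L'$ with image $B$ satisfies $L'\cap L_A=pL'_A$ for some $L_A'\subseteq L_A$. Put $\ell=[L_A:L'_A]$. Given $L'_A$, the lattice $L'$ is determined by a graded map $L_B\to pL_A/pL'_A$, so there are $p^{\sum_ib_i\ell_i}$ choices. They are permuted transitively by automorphisms of $L$ congruent to $1$ modulo $p$, which preserve the distribution of $x$. We may therefore compute with $L'=L_B\oplus pL'_A$.

This lattice is stable if and only if the block $L_A\to L_A$ of $x$ preserves $L'_A$ and the block $L_B\to pL_A$ lands in $pL'_A$. The first block is a random lift of $A$. The second block is independent of it, and lands in $pL'_A$ with probability $p^{-\sum_\alpha b_{s(\alpha)}\ell_{t(\alpha)}}$. Under these conditions, $L'/pL'$ has the subrepresentation $L'_A/pL'_A$ with quotient $B$. Its extension class is given by the second block, and so is uniformly distributed. Hence the total contribution of $B$ is
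\[
\mathbf t^a\,\mathbb E\Big[\sum_{L'_A\text{ stable}}\mathbf t^\ell p^{\langle b,\ell\rangle}\,\Delta f(B,L'_A/pL'_A)\Big].
\]
Since $\mathbf t^\ell p^{\langle b,\ell\rangle}=\mathbf s^\ell p^{-\langle a,\ell\rangle}$, this equals $\mathbf t^a\sum Z(f_2)(A)f_1(B)$. Now sum over $B$.
\end{proof}

\begin{pro}\label{p: inverse}
The inverse of $Z_{\mathbf t}$ is a polynomial in $\mathbf t$. For each value of $\mathbf t$, its image lies in $C_{\mathbf t}$.
\end{pro}

\begin{proof}
Let $y$ be primitive of degree $e\neq0$, and put $\kappa(n)=\mathbf s^ep^{-\langle n+e,e\rangle}$. For $f\in H_n$, define
\[
R(f)=Z\big(fy-\kappa(n)yf\big)-Z(f)y .
\]
We claim that $R=0$. In each term of $\Delta f$, write $b=|f_1|$ and $a=|f_2|$. By \eqref{e: Green},
\[
\Delta(fy)=\sum p^{\langle e,a\rangle}f_1y\otimes f_2+f_1\otimes f_2y,\qquad
\Delta(yf)=\sum yf_1\otimes f_2+p^{\langle b,e\rangle}f_1\otimes yf_2 .
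\]
Put $c_a=\mathbf s^{a+e}p^{-\langle n+e,a+e\rangle}$, and note that $\kappa(n)p^{\langle b,e\rangle}=\kappa(a)$. Lemma \ref{l: recursion} gives
\begin{align*}
Z(fy)&=Z(f)y+\sum c_aZ(f_2y)f_1,\\
\kappa(n)Z(yf)&=\sum c_aZ(f_2)yf_1+\sum c_a\kappa(a)Z(yf_2)f_1 .
\end{align*}
Hence $R(f)=\sum c_aR(f_2)f_1$. Each $c_a$ is divisible by $\mathbf s^e$, so $R$ is divisible by every power of $\mathbf s^e$. This proves the claim.

If $n+e=d$, then $\kappa(n)=\mathbf t^e$. Applying the claim to $f=Z^{-1}(g)$, we obtain
\[
Z^{-1}(gy)=Z^{-1}(g)\,y-\mathbf t^{|y|}\,y\,Z^{-1}(g).
\]
The elements $gy$ span $H_d$, so both assertions follow by induction on the degree.
\end{proof}

\begin{rmk}
Lemma \ref{l: recursion} has the form of the equation of Arnaudon, Buffenoir, Ragoucy and Roche \cite{ABRR}. Proposition \ref{p: inverse} is modeled on the known fact that the solution of their equation inverts the Shapovalov form.
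\end{rmk}

\section{Lifting indecomposable representations}\label{s: lifting}

\subsection{Equivariant distributions}
Let $G=G_d(\QQ_p)$ and $G^0=G_d(\ZZ_p)$, and normalize Haar measure by $\vol(G^0)=1$. Let $\|g\|$ be the largest absolute value of an entry of $g$. From now on we take $\mathbf t=u\boldsymbol\tau$, where $u$ is a single variable, and define a character of $G$ by
\[
\chi_u(g)=\prod_it_i^{\,v_p(\det g_i)}.
\]
Let $\mathcal S$ be the space of locally constant, compactly supported functions on $V_d(\QQ_p)$. We write $(g\varphi)(x)=\varphi(g^{-1}x)$ and $(\varphi,\psi)=\int\varphi\psi\,dx$.

\begin{lem}\label{l: distribution}
Fix $\psi\in\mathcal S$. For $\varphi\in\mathcal S$, the power series
\[
D_u(\varphi)=\int_{\|g\|=1}\chi_u(g)\,(g\varphi,\psi)\,dg
\]
is a rational function of $u$ which is regular at $u=1$. Moreover, $D_1(h\varphi)=\chi_1(h)^{-1}D_1(\varphi)$ for all $h\in G$.
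\end{lem}

\begin{proof}
Fix $h\in G$, and let $D_{u,j}(\varphi)$ be the part of the integral where $\|gh^{-1}\|=p^j$. Only finitely many $j$ occur. We first show that each $D_{u,j}(\varphi)$ is rational and regular at $u=1$.

Let $\mathcal B$ be the standard basis of $L$. Use the Cartan decomposition $g=k_1p^\mu k_2$, with $k_1,k_2\in G^0$, $\mu\in\ZZ^{\mathcal B}$ and $\min\mu=0$. The integrand depends on $k_1,k_2$ only through $k_1^{-1}\psi$, $k_2\varphi$ and the norms of the rows of $k_2h^{-1}$, and these take finitely many values. Every element of $\mathcal S$ is a linear combination of characteristic functions of products of balls, with one ball for each matrix entry. For balls $B,B'\subset\QQ_p$, the function $n\mapsto\vol(p^nB\cap B')$ is constant for $n\ll0$ and is a constant times $p^{-n}$ for $n\gg0$. The volume of $G^0p^\mu G^0$ is a constant, depending only on the relative order of the coordinates of $\mu$, times $\prod p^{|\mu_v-\mu_w|}$, where the product is over pairs of basis vectors at the same vertex.

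Choose a large integer $T$. Partition the vectors $\mu$ into finitely many classes, according to the relative order of their coordinates and the gaps between consecutive values, truncated at $T$. Within a class, the gaps of size at least $T$ vary freely, and $\|gh^{-1}\|$ is constant. By the preceding paragraph, increasing one such gap by $1$ multiplies the summand by $p^k\mathbf t^e$. Here $k$ is a fixed integer, and $e$ counts the basis vectors above the gap, so that $0<e<d$. The sum over the class is thus a product of geometric series with denominators $1-p^k\mathbf t^e$. By \eqref{e: tau}, these do not vanish at $u=1$.

Scalars act trivially on $V_d$, and $\chi_u(p)=\mathbf t^d$. A change of variables now gives
\[
D_u(h\varphi)=\chi_u(h)^{-1}\int_{\|gh^{-1}\|=1}\chi_u(g)(g\varphi,\psi)\,dg
=\chi_u(h)^{-1}\sum_j\mathbf t^{jd}D_{u,j}(\varphi).
\]
At $u=1$ we have $\mathbf t^d=1$, and the last assertion follows.
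\end{proof}

\begin{mythm}\label{t: lifting}
Let $N$ be an indecomposable $\FF_p$-representation of dimension vector $d$. Then there is $x\in V_d(\ZZ_p)$ whose reduction is isomorphic to $N$ and which is indecomposable over $\QQ_p$.
\end{mythm}

\begin{proof}
Let $U\subseteq V_d(\ZZ_p)$ be the set of points with reduction isomorphic to $N$, and let $\varphi$ be its characteristic function. For $N'\in V_d(\FF_p)$, let $\psi$ be the density of a random lift of $N'$. The sublattices of $L$ are the $gL$ with $\|g\|\le1$. Such a lattice is $x$-stable with reduction $N$ exactly when $g^{-1}x\in U$. Hence
\[
D_u(\varphi)=(1-\mathbf t^d)\,(Z_{\mathbf t}1_N)(N').
\]
Suppose that $D_1(\varphi)=0$ for every $N'$. Since $1-\mathbf t^d$ has a simple zero at $u=1$, the function $Z_{\mathbf t}1_N$ is then regular there. Evaluating $1_N=Z_{\mathbf t}^{-1}(Z_{\mathbf t}1_N)$ at $u=1$, we get $1_N\in C_{\boldsymbol\tau}$ by Proposition \ref{p: inverse}. This contradicts Proposition \ref{p: cocenter}.

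So, for some $N'$, the distribution $D_1$ is nonzero on the open set $G\cdot U$. We apply the following result of Bernstein and Zelevinsky \cite[6.9 and 6.15]{BZ}: for an algebraic action over a non-archimedean local field, if an invariant open set carries a nonzero distribution transforming by a character, then so does one of its orbits. Let $x\in U$ lie in such an orbit. Then the restriction of $\chi_1$ to the stabilizer $\Aut(x)$ is the modulus character or its inverse, so it takes positive values. As $\chi_1$ is unitary, it is trivial on $\Aut(x)$.

If $x=x'\oplus x''$ over $\QQ_p$ with both summands nonzero, then $\chi_1$ takes the value $\boldsymbol\tau^{\ddim x'}\ne1$ on the automorphism $p\oplus1$. Hence $x$ is indecomposable.
\end{proof}

\begin{myeg}
Let $Q$ have arrows $\alpha:2\to1$ and $\beta:1\to2$, and let $d=(2,1)$. The indecomposable representation has $x_\alpha\ne0$, $x_\beta\neq0$ and $x_\beta x_\alpha=0$. Every lift with $x_\beta x_\alpha\ne0$ decomposes over $\QQ_p$. So the lifts found in Theorem \ref{t: lifting} can have measure zero, although $Z_{\mathbf t}$ is defined by an average.
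\end{myeg}

\subsection{Absolutely indecomposable lifts}
Over $\overline{\QQ}_p$, the indecomposable summands of the lift $x$ are Galois conjugate. Their dimension vectors are therefore equal, and $x$ is absolutely indecomposable if $d$ is indivisible. For divisible $d$ we must deform $x$.

In this subsection $d$ is a root with $\langle d,d\rangle<0$, the parameter $\lambda$ is generic, and $Y=Y_{d,\lambda}$. Write $d=md_0$ with $d_0$ indivisible. In the next two lemmas the field is algebraically closed of characteristic zero.

\begin{lem}\label{l: codim}
The variety $Y$ is irreducible of dimension $\dim V_d+\nu(d)$. The points $(x,x^*)$ with $x$ decomposable have codimension at least $1$, and at least $2$ unless $m=2$ and $\langle d_0,d_0\rangle=-1$. The points with $x$ in a fixed orbit have codimension at least $2$.
\end{lem}

\begin{proof}
If $m=m_1+\dots+m_r$ with $r\ge2$, then
\[
\nu(d)-\sum_j\nu(m_jd_0)=1-r-\langle d_0,d_0\rangle\Big(m^2-\sum_jm_j^2\Big).
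\]
This is at least $1$, with equality only if $m=2$ and $\langle d_0,d_0\rangle=-1$. So (C2) applies. By (C1), the preimage in $Y$ of an orbit in $V_d$ is empty or has dimension $\dim V_d$, and $\nu(d)\geq2$. Again by (C1), a decomposable $x$ with a connection has indecomposable summands of dimension vectors $m_jd_0$. Such $x$ depend on at most $\sum_j\nu(m_jd_0)$ parameters, which gives the remaining claim.
\end{proof}

\begin{lem}\label{l: brick}
If $x\in V_d$ has a connection, then $(x,x^*)$ is a brick for a general connection $x^*$.
\end{lem}

\begin{proof}
Let $\Lambda\subseteq Y$ be the preimage of the orbit of $x$. It is irreducible of dimension $\dim V_d$. The form $\omega=\sum_\alpha\operatorname{tr}(dx_\alpha\wedge dx_\alpha^*)$ vanishes on $\Lambda$, because orbit directions lie in the kernel of $\omega|_Y$, and the remaining directions do not move $x$.

Let a general point of $\Lambda$ have distinct composition factors $T_j$, with dimension vectors $\beta_j$ and multiplicities $k_j$. Since $\lambda\cdot\beta_j=0$, each $\beta_j$ is a multiple of $d_0$, and $\nu(\beta_j)\ge2$. We claim that all $k_j=1$.

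On a dense open subset of a finite cover of $\Lambda$, we can choose a composition series algebraically. This gives a map to the product of the moduli spaces of simple modules of dimension vectors $\beta_j$. These are symplectic of dimension $2\nu(\beta_j)$, with forms $\omega_j$. On block triangular matrices, $\omega$ is the sum of the forms of the diagonal blocks. So $\sum_jk_j\omega_j$ pulls back to zero, and the image has dimension at most $\sum_j\nu(\beta_j)$.

To bound the fibers, fix the $T_j$. Any module with these composition factors has a filtration with $E_s/E_{s-1}\cong T_{j_s}^{n_s}$ and $\dim\Hom(E_s,T_{j_s})=n_s$. By \cite[Lemma 6.2]{CB03}, the points of $Y$ with a given sequence $(j_s,n_s)$ form a set of dimension at most
\[
\dim V_d+\sum_s\big(n_sn_s^--n_s^2\,\nu(\beta_{j_s})\big).
\]
Here $n_s^-=n_{s'}$ for the last $s'<s$ with $j_{s'}=j_s$, and $n_s^-=0$ if there is none. Summing over the $s$ with $j_s=j$, we have $\sum n_sn_s^-\le\sum n_s^2-1$. So these $s$ contribute at most $-1-(\nu(\beta_j)-1)k_j$. This is at most $-\nu(\beta_j)$, strictly so if $k_j\geq2$. If some $k_j\ge2$, we would get $\dim\Lambda<\dim V_d$. This proves the claim.

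Now choose $x^*$ general, so that $E=(x,x^*)$ is multiplicity free and $\dim\End(E)$ is minimal. Then $E$ has no nonzero nilpotent endomorphisms. If $E$ is not a brick, it is a nontrivial direct sum $E_1\oplus E_2$, with underlying representations $x_1$ and $x_2$. We may add to $x^*$ any off-diagonal block $\eta$ from $E_1$ to $E_2$ with $\sum_\alpha[x_\alpha,\eta_\alpha]=0$. These blocks form the space $\Ext^1(x_2,x_1)^*$. By minimality and \eqref{e: end}, each resulting extension splits, which means that $\eta=[x^*,h]$ for some $h\in\Hom(x_1,x_2)$. Hence $\dim\Ext^1(x_2,x_1)\le\dim\Hom(x_1,x_2)$, and likewise with the indices exchanged. Adding these inequalities gives
\[
\langle\ddim x_1,\ddim x_2\rangle+\langle\ddim x_2,\ddim x_1\rangle\ge0 .
\]
This is impossible, since both dimension vectors are positive multiples of $d_0$.
\end{proof}

\begin{cor}\label{c: absolute}
Let $N$ be an indecomposable $\FF_p$-representation of dimension vector $d$. The points $(x,x^*)\in Y(\QQ_p)$ such that $x$ has a stable lattice with reduction $N$ form an open, Zariski dense set. In particular, $N$ has a lift which is absolutely indecomposable over $\QQ_p$.
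\end{cor}

\begin{proof}
Openness is clear. Let $x$ be given by Theorem \ref{t: lifting}. Its summands over $\overline{\QQ}_p$ have dimension vectors proportional to $d$. So its connections form a nonempty affine space, which is defined over $\QQ_p$. By Lemma \ref{l: brick}, some connection over $\QQ_p$ gives a smooth point of $Y$. Every $p$-adic neighborhood of this point is Zariski dense. The last assertion follows from Lemma \ref{l: codim}.
\end{proof}

\section{Integral representations}\label{s: global}

\subsection{A sieve}
For a finite set $S$ of primes, let $\ZZ_S$ be the ring obtained from $\ZZ$ by inverting them. The following is a standard form of the sieve of Ekedahl \cite{Ekedahl}.

\begin{lem}\label{l: sieve}
Let $X\subseteq\mathbb A^n_{\ZZ_S}$ be closed, with $X_\QQ$ of codimension at least $2$ and $X(\FF_p)\ne\FF_p^n$ for all $p\notin S$. For $p\in S$, let $\Omega_p\subseteq\QQ_p^n$ be nonempty and open. Then the points of $\ZZ_S^n$ which lie in every $\Omega_p$, and whose reductions at all $p\notin S$ avoid $X$, are Zariski dense.
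\end{lem}

\begin{proof}
After a change of coordinates in $\mathrm{GL}_n(\ZZ)$, the ideal of $X$ contains a polynomial $f$ whose leading coefficient in $x_n$ is a nonzero integer $c$. By the codimension hypothesis, it also contains a nonzero polynomial $g(x_1,\dots,x_{n-1})$. At the finitely many $p\notin S$ with $p\mid c$ or $p\le\deg f$, prescribe a reduction outside $X$. Shrink each $\Omega_p$ to a product of balls. By the Chinese remainder theorem, we can choose $x'=(x_1,\dots,x_{n-1})$ subject to these conditions with $g(x')\neq0$, and such $x'$ are Zariski dense. Only finitely many further primes divide $g(x')$. At each of them, prescribe a residue of $x_n$ with $f(x',x_n)\neq0$. Infinitely many $x_n$ satisfy all the conditions.
\end{proof}

Even for a Schur root, the non-bricks may contain a divisor. The next two lemmas show that this is harmless. We call a representation $y$ \emph{simply split} if, over the algebraic closure, $y=A\oplus B$ with $A$ and $B$ indecomposable, $\dim\Ext^1(A,B)=1$ and $\Ext^1(B,A)=0$. We then write $y^+$ for the non-split extension, which is unique up to isomorphism.

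\begin{lem}\label{l: divisor}
Let $d$ be a Schur root with $\langle d,d\rangle<0$, and work over $\overline{\QQ}$. Let $W\subseteq V_d$ be a dense invariant open set, and let $D$ be a prime divisor consisting of non-bricks. Then a general $y\in D$ is simply split, and $y^+\in W$.
\end{lem}

\begin{proof}
Suppose that a general $y\in D$ is indecomposable. For generic $\lambda$, its connections form a space of dimension at least $\nu(d)+1$. The preimage of $D$ is then dense in the irreducible variety $Y_{d,\lambda}$. This is impossible, because bricks have connections.

Hence there is an irreducible $C\subseteq V_{d_1}\times\dots\times V_{d_r}$, with $r\geq2$, such that $G_d\cdot C$ is dense in $D$ and a general $y\in C$ is a sum of $r$ indecomposables $A_j$. By generic smoothness, $T_yD$ is spanned by $T_yC$ and the tangent space to the orbit. So $\bigoplus_{j\ne k}\Ext^1(A_j,A_k)$ has dimension at most $1$. The summands cannot be divided into two nonempty groups with no extensions between them, since then a map $G_d\times V_e\times V_{d-e}\to V_d$ would have surjective differential, and $d$ would not be Schur. Therefore $y=A\oplus B$ is simply split.

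The map $G_d\times C\times\bigoplus_\alpha\Hom(A_{s(\alpha)},B_{t(\alpha)})\to V_d$ which forms extensions has surjective differential at $y$. It is thus dominant, and $y^+\in W$ for general $y$.
\end{proof}

The following is the argument of Ribet's lemma \cite{Ribet}.

\begin{lem}\label{l: Ribet}
Let $x$ be an indecomposable $\QQ_p$-representation with a stable lattice $L$ whose reduction $y$ is simply split. Then $x$ has a stable lattice with reduction $y^+$.
\end{lem}

\begin{proof}
Frobenius cannot exchange $A$ and $B$, so $y=A\oplus B$ over $\FF_p$. Let $L_1\subseteq L$ be the preimage of $A$. Its reduction has the subrepresentation $pL/pL_1\cong B$, with quotient $A$. If this extension splits, let $L_2\subseteq L_1$ be the preimage of a complement, and continue. Suppose that the process does not stop. Then $L/L_n$ is free over $\ZZ/p^n$ with reduction $B$, and $\bigcap_nL_n$ is a stable saturated sublattice lifting $A$. The same process with $A$ and $B$ exchanged never stops, since $\Ext^1(B,A)=0$. The two sublattices give a decomposition of $x$, which is a contradiction.
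\end{proof}

\subsection{Prescribed reductions}
We prove a stronger form of Theorem B. Theorem B follows from it by enlarging $S$ and choosing the additional $N_p$ arbitrarily.

\begin{mythm}\label{t: approximation}
Let $d$ be an admissible imaginary root, and let $M_1,\dots,M_r$ be integral representations of dimension vector $d$. Then the following holds for every sufficiently large finite set $S$ of primes. Given absolutely indecomposable $\FF_p$-representations $N_p$ of dimension vector $d$, for $p\in S$, there is an absolutely indecomposable integral representation $M$ such that:
\begin{enumerate}
\item $M_{\FF_p}\cong N_p$ for all $p\in S$;
\item $M_k\not\cong(M_j)_k$ for all $j$ and all fields $k$ whose characteristic is not in $S$.
\end{enumerate}
\end{mythm}

\begin{proof}
Choose a sequence of reflections from a Schur root $d'$ to $d$, taking the empty sequence if $d$ is Schur. Choose a generic $\lambda$ for $d$ such that (C3) applies to each of these reflections. This is possible, since it requires $\lambda\cdot\beta\neq0$ for finitely many real roots $\beta$. For large $S$, we obtain over $\ZZ_S$ an equivalence from $\Pi^{\lambda'}$-modules of dimension vector $d'$ to $\Pi^\lambda$-modules of dimension vector $d$. We write $\Phi(z,z^*)$ for the representation of $Q$ underlying the image of $(z,z^*)$.

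Let $V^\circ\subseteq V_{d'}$ be the open subscheme of bricks, and let $Y^\circ\subseteq Y_{d',\lambda'}$ be its preimage. By (C1), $Y^\circ\to V^\circ$ is a bundle of affine spaces. Consider the constructible set of geometric points of $Y^\circ$ at which $\Phi$ is decomposable or isomorphic to a base change of some $M_j$. Let $X$ be its closure in $Y^\circ$. By Lemma \ref{l: codim}, $X_\QQ$ has codimension at least $2$. This is where admissibility is used: in the exceptional case of that lemma $d$ is Schur, so $\Phi(z,z^*)=z$ is never decomposable.

Let $W\subseteq V^\circ$ be the image of $Y^\circ\setminus X$. It is open and invariant, and $V^\circ\setminus W$ has codimension at least $2$ over $\QQ$. Call a geometric point $y$ of $V_{d'}$ \emph{good} if $y\in W$, or if $y$ is simply split and $y^+\in W$. This is a constructible condition. Let $X'$ be the closure of the set of points which are not good. By Lemma \ref{l: divisor}, $X'_\QQ$ has codimension at least $2$. We take $S$ so large that, for $p\notin S$, the set $X'$ misses an $\FF_p$-point and $p$ exceeds the degrees of a fixed set of equations for $X$. This choice does not depend on the $N_p$.

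For $p\in S$, let $\Omega_p\subseteq Y^\circ(\QQ_p)$ be the set of points at which $\Phi$ has a stable lattice with reduction $N_p$. It is open and invariant. It is nonempty by Corollary \ref{c: absolute}, because $Y^\circ$ corresponds to a nonempty Zariski open subset of $Y_{d,\lambda}$. Its image $\Omega_p'\subseteq V_{d'}(\QQ_p)$ is also open. We construct $M$ in three steps.

\noindent\textbf{Step 1:} Apply Lemma \ref{l: sieve} to $X'$ and the $\Omega'_p$. We obtain $z\in V_{d'}(\ZZ_S)$ whose reductions at all $p\notin S$ are good. By Zariski density, we may assume that $z_\QQ\in W$ and that $X$ has codimension at least $2$ in the fiber over $z_\QQ$. Then only finitely many reductions of $z$ lie outside $W$. Change the lattice at these primes by Lemma \ref{l: Ribet}. This does not change the isomorphism class of $z_\QQ$, and now $z\in W(\ZZ_S)$.

\noindent\textbf{Step 2:} The connections on $z$ form an affine space over $\ZZ_S$, which meets every $\Omega_p$. For $p\notin S$, some equation of $X$ restricts to a nonzero polynomial of degree less than $p$ on its reduction. So $X$ misses an $\FF_p$-point of this affine space. Lemma \ref{l: sieve} gives a connection $z^*$ such that $(z,z^*)$ lies in every $\Omega_p$ and avoids $X$ at every $p\notin S$. As $X$ is closed, it also avoids $X$ over $\QQ$.

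\noindent\textbf{Step 3:} The representation $x=\Phi(z,z^*)$ is defined over $\ZZ_S$. Over every field whose characteristic is not in $S$, it is indecomposable and not isomorphic to any $M_j$. For $p\in S$, choose a stable lattice in $x_{\QQ_p}$ with reduction $N_p$. The elements of $x$ lying in all of these lattices form the required integral representation $M$.
\end{proof}

\begin{mythm}\label{t: count}
Let $d$ be an admissible root. Every maximal disjoint family of absolutely indecomposable integral representations of dimension vector $d$ has $A_Q(d,2)$ members.
\end{mythm}

\begin{proof}
Reduction modulo $2$ shows that a disjoint family $M_1,\dots,M_r$ has $r\le A_Q(d,2)$. Suppose that $r<A_Q(d,2)$. We must enlarge the family.

First let $d$ be imaginary. By \eqref{e: monotone}, for every prime $p$ there is an absolutely indecomposable $N_p$ which is not a reduction of any $M_j$. Theorem \ref{t: approximation} now gives a new member.

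If $d$ is real, then $r=0$. Apply (C3), with $\lambda$ generic, to a one-dimensional module. By (C1), this gives an absolutely indecomposable $\QQ$-representation $x$ of dimension vector $d$. By constructibility, an integral form of $x$ has absolutely indecomposable reduction at all but finitely many primes. At a remaining prime $p$, Theorem \ref{t: lifting} lifts the absolutely indecomposable $\FF_p$-representation, and by uniqueness the lift is a lattice in $x_{\QQ_p}$. Use these lattices as in Step 3.
\end{proof}

\begin{rmk}
The same proof works over $\ZZ[1/n]$, where maximal disjoint families have $A_Q(d,p)$ members, with $p$ the least prime not dividing $n$. These numbers determine the whole Kac polynomial.
\end{rmk}

\begin{rmk}\label{r: exceptions}
For the roots which are not admissible, the set $X$ above may contain a divisor, and the sieve does not apply. For an isotropic root, the indecomposables depend on only one parameter, so being isomorphic to $M_j$ is a single condition. For $d=2d_0$ with $\langle d_0,d_0\rangle=-1$, the problem is the decomposable locus in Lemma \ref{l: codim}. We do not know whether Theorem \ref{t: count} holds in these cases.
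\end{rmk}

\section{$\FF_1$-representations}\label{s: F1}

By \cite[Section 3]{JS}, an $\FF_1$-representation $M$ is the same as a \emph{winding} $\Gamma_M\to Q$. This is a map of finite quivers under which two arrows with a common source, or with a common target, have different images. Let $M_\ZZ$ be the integral representation whose basis is the vertex set of $\Gamma_M$, with each arrow of $Q$ acting along its lifts.

\begin{pro}\label{p: F1}
Let $M$ and $M'$ be absolutely indecomposable $\FF_1$-representations. If $M_k\cong M'_k$ for some field $k$, then $M\cong M'$.
\end{pro}

\begin{proof}
We consider walks in $Q$ which may use inverse arrows and may backtrack. For a vertex $v$ of $\Gamma_M$, let $\mathcal W(v)$ be the set of walks, including the trivial one, which lift to a walk starting at $v$. Identifying the vertices with the same set $\mathcal W(v)$ gives a covering $\Gamma_M\to\Gamma_{M_0}$ of windings. The projection $M_\CC\to(M_0)_\CC$ is split by averaging over fibers. Since $M_\CC$ is indecomposable, the sets $\mathcal W(v)$ are distinct. The same holds for $M'$.

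A walk $w$ from $i$ to $j$ defines a linear relation $R_w\subseteq(M_k)_i\oplus(M_k)_j$, by composing the arrows and their inverse relations. By induction on the length, $R_w$ is spanned by the pairs $(v,v')$ of endpoints of lifts of $w$, together with some pairs $(v,0)$ and $(0,v')$ involving other basis vectors. Hence
\[
\#\{v\mid w\in\mathcal W(v)\}=\dim R_w-\dim\big(R_w\cap(M_k)_i\big)-\dim\big(R_w\cap(M_k)_j\big).
\]
This number depends only on $M_k$ (compare the rank functors of \cite{KinserRank}).

Taking $w=w_1w_1^{-1}\cdots w_nw_n^{-1}$, we see that $M_k$ determines the number of $v$ for which $\mathcal W(v)$ contains any given finite set of walks. Only finitely many sets $\mathcal W(v)$ occur in $\Gamma_M$ and $\Gamma_{M'}$, so inclusions among them can be tested on finite subsets. By descending induction on inclusion, the same sets occur in both. The resulting bijection between the vertices preserves arrows, because $\mathcal W(v)$ determines the arrows at $v$ and the sets attached to their other endpoints.
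\end{proof}

Recall that $d$ is \emph{thin} if all of its entries are $0$ or $1$.

\begin{cor}\label{c: F1}
We have $A_Q(d)\le A_Q(d,2)$, with equality if $d$ is thin. If $d$ is an admissible root, the absolutely indecomposable $\FF_1$-representations of dimension vector $d$ belong to a disjoint family of $A_Q(d,2)$ absolutely indecomposable integral representations.
\end{cor}

\begin{proof}
The inequality and the last assertion follow from Proposition \ref{p: F1} and Theorem \ref{t: count}. A thin representation is indecomposable exactly when its nonzero arrows connect its support. So for thin $d$,
\begin{equation}\label{e: thin}
A_Q(d,q)=\sum_\Gamma(q-1)^{\operatorname{rank}H_1(\Gamma,\ZZ)},
\end{equation}
where $\Gamma$ runs over the connected subquivers whose vertex set is the support of $d$. These are precisely the absolutely indecomposable $\FF_1$-representations.
\end{proof}

\begin{myeg}
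Let $Q$ have one vertex and two loops, and let $d=2$. Then $A_Q(d,q)=q^5+q^3$. There are $49$ pairs of partial injections of a two-element set. Of these, $33$ are connected, and $5$ of the connected ones are fixed by the transposition. By Kleinau's criterion \cite{Kleinau}, the other $28$ are absolutely indecomposable, so $A_Q(d)=14$. This already exceeds $A_Q(d,1)=2$. Every maximal disjoint family containing these $14$ representations has exactly $26$ further members, since $A_Q(d,2)=40$.
\end{myeg}

The question of Jun and Sistko leaves the notion of absolute indecomposability to be chosen. For the notion given by base change, the answer is negative.

\begin{cor}\label{c: category}
Let $F:\Rep(Q,\FF_1)\to\mathcal F_Q$ and $G_k:\mathcal F_Q\to\Rep(Q,k)$ be functors such that $G_kF$ is base change, for every field $k$. Call an object $P$ of $\mathcal F_Q$ absolutely indecomposable of dimension vector $d$ if $G_k(P)$ is indecomposable of dimension vector $d$ for all algebraically closed $k$. If the underlying graph of $Q$ has a cycle, then for some $d$ there are more than $A_Q(d,1)$ isomorphism classes of such objects.
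\end{cor}

\begin{proof}
By Proposition \ref{p: F1}, there are at least $A_Q(d)$ classes. Let $d$ be the thin dimension vector supported on the vertices of a cycle. Then $A_Q(d)=A_Q(d,2)>A_Q(d,1)$ by \eqref{e: thin}.
\end{proof}

Our construction gives no control over the size of the matrix entries. This leads to the following question, whose answer is affirmative for thin $d$.

\begin{question}
Is there always a disjoint family of $A_Q(d,2)$ absolutely indecomposable integral representations whose matrix entries lie in $\{0,1,-1\}$?
\end{question}

\end{document}
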